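\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
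\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\title[Comparison on Shimura varieties by cancellation]
{Comparison of crystalline and $p$-adic \'etale cohomology on unitary and
Siegel Shimura varieties by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a Shimura variety of unitary or Siegel type with good reduction at $p$, a
representation of the group defines an \'etale local system and a log crystal.
A theorem of Rozensztajn compares their cohomology. We give a short proof which
uses nothing about the comparison for constant coefficients beyond its
functoriality. The correspondences attached to the Poincar\'e bundle are
replaced by an identity of characters and Krull--Schmidt cancellation. The same
argument handles torsion coefficients in the Siegel case.
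\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the smooth model at $p$ of a Shimura variety of unitary or Siegel
type, with group $G$. A $\Z_{(p)}$-representation $V$ of $G$ determines a
$p$-adic local system on the generic fibre of $X$ and a log crystal on a toroidal
compactification. For a class $\Rep^a(G)$ of representations, Rozensztajn
\cite{Roz07} compared the cohomology of the two: modulo $p^n$ in the unitary case
(Theorem~\ref{torsion}), and after inverting $p$ in both cases
(Theorem~\ref{rational}). We give a simpler proof of these two theorems. It also
yields the comparison modulo $p^n$ in the Siegel case
(Proposition~\ref{siegel-torsion}), which is not obtained in \cite{Roz07}.

\medskip

Two routes to such results are known. The first applies a comparison theorem with
coefficients, after showing that the two sheaves are associated up to the
boundary. Faltings's theorem \cite{Fal89} is used in this way for Siegel
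varieties in \cite[VI.6]{FC90} and, modulo $p$, in \cite{MT02}. Inoue
\cite{Ino25} treats rational coefficients on Shimura varieties of Hodge type by
log prismatic methods.

The second route, that of \cite{Roz07} (see also Lan and Suh \cite{LS13}), needs
$p$-adic Hodge theory only for constant coefficients. It locates the cohomology
of $V$ inside that of a power $\cA^s$ of the universal abelian scheme. This shows
quickly that the rational \'etale cohomology is crystalline (see Lan's argument
in \cite[Remark~7.7]{Ino25}); the work lies in identifying the filtered module.
For the symplectic group, the endomorphisms of $\cA^s$ do not suffice to cut out
$V$, and \cite{Roz07} adds correspondences built from the Poincar\'e bundle. That
proof extends line bundles to the compactifications, makes the whole algebra of
correspondences act on their log crystalline cohomology, and uses the
compatibility of the comparison isomorphism with Chern classes, cup products and
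Poincar\'e duality.

\medskip

We take the second route and omit all of these steps. The principle is that $V$
does not have to be cut out. It is enough that $V$ be a \emph{difference} of
representations cut out by isogenies, because Galois modules of finite length can
be cancelled. For example, let $\cV_0$ be the dual standard representation of
$GSp_{2g}$ and $V$ the primitive part of $\wedge^2\cV_0$. Over $\Q$ we have
$V\oplus\Q(-1)\simeq\wedge^2\cV_0$. Comparison isomorphisms for $\Q(-1)$ and for
$\wedge^2\cV_0$ then give one for $V$, whether or not they are compatible with
the polarization.

This use of cancellation is the new point, and we have not seen it elsewhere. The
facts behind it, the Krull--Schmidt theorem and the expression of symplectic
characters through exterior powers (see \cite[\S24.2]{FH91}), are classical. For
the summands cut out by isogenies, which suffice in the unitary case, we keep the
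idea of \cite{Roz07}. We shorten it by Lieberman's trick of separating the rows
of a Leray spectral sequence by multiplication by an integer, as in
\cite{Del69,LS13}.

\medskip

Section~\ref{objects} lists the geometric facts that we assume.
Section~\ref{representations} contains two elementary lemmas on representations.
Sections~\ref{sheaves} and~\ref{structures} describe the sheaves and the Leray
spectral sequences. The theorems are stated and proved in
Section~\ref{comparison}. No result of \cite{Roz07} is used.

\section{The objects considered}\label{objects}

\subsection{Shimura varieties of PEL type}

Let $B$ be either $\Q$ (the \emph{Siegel case}) or an imaginary quadratic field
unramified at $p$ (the \emph{unitary case}), and let $\cO_B$ be the integral
closure of $\Z_{(p)}$ in $B$. Fix a PEL datum for $B$, with a self-dual
$\cO_B$-lattice $\cV$ of rank $2g$ over $\Z_{(p)}$. As in \cite{Roz07}, we assume
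$p>2g$. Let $G$ be the $\Z_{(p)}$-group of $\cO_B$-linear similitudes of $\cV$.

Let $K$ be the completion of the reflex field at a place above $p$. It is
unramified over $\Q_p$. Write $\cO$ for its ring of integers, $S=\Spec\cO$ and
$\Gamma=\operatorname{Gal}(\bK/K)$. An index $n$ denotes reduction modulo $p^n$.
For a small enough level prime to $p$, the moduli problem of \cite{Kot92} gives a
smooth $S$-scheme $X$ with a universal abelian scheme $\cA$. We write
$f_s:\cA^s\to X$ for its fibre powers.

We fix an integer $N>1$ whose class generates $(\Z/p)^\times$. For $b\ne b'$ the
difference $N^b-N^{b'}$ is non-zero, and it is prime to $p$ if
$0\le b,b'\le p-2$.

\subsection{Compactifications}

A \emph{good pair} is a proper smooth $S$-scheme $Z$ with a relative normal
crossings divisor. The complement $Z^\circ$ is its \emph{interior}, and morphisms
of good pairs are $S$-morphisms sending interior to interior. We give $Z$ the log
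structure of the divisor and $S$ the trivial one. All differentials, connections
and crystalline sites are logarithmic. We use the following properties of smooth
toroidal compactifications.

\begin{property}\label{base}
The scheme $X$ is the interior of a good pair $\bX$. The bundle
$\mathcal{H}^1_{\mathrm{dR}}(\cA/X)$ extends to a vector bundle $\bH$ on $\bX$,
together with its $\cO_B$-action, its perfect alternating form, its Hodge
subbundle and its Gauss--Manin connection.
\end{property}

\begin{property}\label{kuga}
For each $s\ge1$ there is a non-empty family of good pairs $Z$ with interior
$\cA^s$, on which $f_s$ extends to a log smooth morphism $\bar f:Z\to\bX$, such
that:
\begin{enumerate}
\item[(a)] any two members receive $\bX$-morphisms extending the identity from a
third;
\item[(b)] every isogeny of $\cA^s$ lying in $GL_s(\cO_B)$ extends to an
$\bX$-morphism between two members;
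\item[(c)] for all $i$ and $t$, the usual isomorphism over $X$ extends to
\[
R^t\bar f_*\Omega^{\ge i}_{Z/\bX}\simeq\Fil^i\wedge^t(\bH^{\oplus s}).
\]
\end{enumerate}
\end{property}

The existence of $\bX$ and of a family satisfying (a) and (b) is a standing
hypothesis of \cite{Roz07}, where (b) is required for all isogenies. Assertion
(c) expresses the degeneration of the relative Hodge spectral sequence and the
computation of its abutment. For the constructions and for all these properties
see \cite[VI.1 and VI.4]{FC90} in the Siegel case, and \cite[Theorem~2.15 and
\S6]{Lan12} and \cite[Chapter~1]{Lan18} in general. In Lan's construction the
interior of $Z$ is identified with $\cA^s$ only up to an isogeny prime to $p$.
This does not change the relative cohomology, and our arguments apply as they
stand.

\section{Representations of $G$}\label{representations}

Representations are taken on free $\Z_{(p)}$-modules of finite rank. Let $\cV_0$
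be the dual of $\cV$, let $V(-k)$ be the twist of $V$ by the $(-k)$-th power of
the multiplier, and put
\[
W_{s,t}=\wedge^t(\cV_0^{\oplus s}).
\]

\subsection{The algebra of isogenies}

A matrix $u\in M_s(\cO_B)$ acts on $\cV^{\oplus s}$, and so induces a
$G$-endomorphism $u^*$ of $W_{s,t}$. The $\Z_{(p)}$-span of the $u^*$ is a
subalgebra $I_{s,t}$ of $\End_G(W_{s,t})$.

\begin{lemm}\label{span}
The $u^*$ with $u\in GL_s(\cO_B)$ span $I_{s,t}\otimes\Q$ over $\Q$. If
$t\le p-2$, they span $I_{s,t}$ over $\Z_{(p)}$.
\end{lemm}

\begin{proof}
Let $u\in M_s(\cO_B)$. Since $\cO_B/p$ is a product of fields, the reduction of
$u$ can be written $we$ with $w$ invertible and $e$ idempotent. Let $v$ lift
$w(1-e)$. Then $u+xv$ is invertible for every integer $x$ prime to $p$. Now
$(u+xv)^*$ is a polynomial in $x$ of degree at most $t$, so Lagrange
interpolation expresses $u^*$ through its values at $t+1$ such integers. If
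$t\le p-2$ we take $x=1,\dots,t+1$, and the denominators are prime to $p$.
\end{proof}

\subsection{Attainable representations}\label{attainable}

In \cite{Roz07}, $E_s$ is the algebra of $G$-endomorphisms of
$\bigoplus_tW_{s,t}$ generated by $M_s(\Z)$ together with $\cO_B$ in the unitary
case, and with certain operators $\theta_{i,j}$ built from the alternating form
in the Siegel case. The objects $V$ of $\Rep^a(G)$ are the direct sums of images
of idempotents of the $E_s$, each image being contained in a single $W_{s,t}$.
The largest $t$ that occurs is denoted $t(V)$. We retain only this:

\begin{quote}
each of these images is a direct summand of some $W_{s,t}$ with $t\le t(V)$, and
in the unitary case its projector lies in $I_{s,t}$.
\end{quote}

\subsection{The Siegel case}\label{siegel-rep}

For a sequence $\alpha=(\alpha_1,\dots,\alpha_r)$ of integers $\ge0$, with
$r\ge1$ and sum $|\alpha|$, put
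\[
\Lambda_\alpha=\wedge^{\alpha_1}\cV_0\otimes\dots\otimes\wedge^{\alpha_r}\cV_0,
\qquad\text{so that}\qquad
W_{r,t}=\bigoplus_{|\alpha|=t}\Lambda_\alpha .
\]
The diagonal matrix $\delta_j$ with $N$ in position $j$ and $1$ elsewhere acts on
$\Lambda_\alpha$ by $N^{\alpha_j}$. The projector of $W_{r,t}$ onto
$\Lambda_\alpha$ is therefore
\begin{equation}\label{projector}
\prod_{j=1}^r\ \prod_{0\le b\le t,\ b\ne\alpha_j}
\frac{\delta_j^*-N^b}{N^{\alpha_j}-N^b}.
\end{equation}
It lies in $I_{r,t}\otimes\Q$, and in $I_{r,t}$ if $t\le p-2$.

\begin{lemm}\label{difference}
In the Siegel case, let $V$ be a representation whose weights occur in
$\cV_0^{\otimes t}$. There are finite direct sums $P$ and $P'$ of representations
$\Lambda_\alpha(-k)$, with $k\ge0$ and $|\alpha|+2k=t$, such that $V\oplus P$ and
$P'$ have the same character. In particular
$(V\oplus P)\otimes\Q\simeq P'\otimes\Q$.
\end{lemm}

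\begin{proof}
The group $G=GSp_{2g}$ is split. List the weights of $\cV_0$ in decreasing order
as $\varepsilon_1,\dots,\varepsilon_g,\nu-\varepsilon_g,\dots,\nu-\varepsilon_1$,
where $\nu$ is the weight of $\Z_{(p)}(-1)$. Let $\Pi$ be the finite set of
weights of $\cV_0^{\otimes t}$. A dominant $\lambda\in\Pi$ has the form
\[
\lambda=\sum\lambda_i\varepsilon_i+k\nu,\qquad
\lambda_1\ge\dots\ge\lambda_g\ge0,\quad k\ge0,\quad\sum\lambda_i+2k=t.
\]
Let $\alpha$ be the partition conjugate to $(\lambda_i)$, or $(0)$ if all
$\lambda_i$ vanish, and put $P_\lambda=\Lambda_\alpha(-k)$. Its weights lie in
$\Pi$, the weight $\lambda$ occurs once, and all the others are smaller.

Refine the order on $\Pi$ to a total order. The largest weight $\lambda$ of a
non-zero Weyl-invariant element of $\Z[\Pi]$ is dominant, and subtracting an
integer multiple of $\ch P_\lambda$ removes it. By induction,
$\ch V=\sum n_\lambda\ch P_\lambda$ with $n_\lambda\in\Z$. Collect the terms with
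$n_\lambda>0$ in $P'$ and those with $n_\lambda<0$ in $P$.
\end{proof}

\section{The sheaves}\label{sheaves}

Let $\cR$ be the category of direct summands of finite sums of representations
$W_{s,t}(-k)$ with $k\ge0$, with all $G$-morphisms. It contains $\Rep^a(G)$.

\subsection{\'Etale case}

The frames of the $p$-adic Tate module of $\cA_K$ form a $G(\Z_p)$-torsor on
$X_K$. Twisting by it gives a $\Z_{(p)}$-linear functor $\F$ from $\cR$ to
$\Z_p$-local systems. We have $\F(W_{s,t})=R^tf_{s*}\Z_p$, with $u^*$ acting by
pull-back, and the Weil pairing gives $\F(V(-k))=\F(V)(-k)$.

\subsection{Crystalline case}

By Property~\ref{base}, the $\cO_B$-linear similitudes
$\cO_{\bX}\otimes\cV_0\simeq\bH$ form a $G$-torsor on $\bX$. Indeed, \'etale
locally $\bH$ has a symplectic basis, which in the unitary case can be adapted to
the two eigenbundles of $\cO_B$. Twisting by this torsor gives vector bundles
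$\bF(V)$, with
\[
\bF(W_{s,t}(-k))=\wedge^t(\bH^{\oplus s})(-k).
\]
For a summand $V$ of $W_{s,t}$, the bundle $\bF(V)$ is the corresponding summand
of $R^t\bar f_*\Omega^\bullet_{Z/\bX}$, as in \cite{Roz07}.

By Property~\ref{kuga}(c), $\bH$ is the relative de Rham cohomology of a log
smooth morphism. Its crystalline description therefore gives it a Frobenius
$\varphi$ for each local lift of the Frobenius of $\bX$. The connection is
quasi-nilpotent, and $\varphi$ makes $\bH$ an $F$-crystal. Moreover $\varphi$ is
$\cO_B$-linear, multiplies the form by $p$, and maps $\Fil^1$ into $p\bH$. These
assertions can be checked modulo $p^n$ on the schematically dense open $X_n$,
where they are standard.

The bundle $\wedge^t(\bH^{\oplus s})(-k)$ inherits a connection, a filtration and
a Frobenius; the twist shifts the filtration by $k$ and multiplies $\varphi$ by
$p^k$. Every $G$-morphism respects these three structures. Indeed, in a local
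frame of $\bH$ the connection matrix has values in $\operatorname{Lie}G$, the
Frobenius matrix lies in $G$ once $p$ is inverted, and the $\cO_B$-stable
Lagrangian $\Fil^1$ is defined by a cocharacter of $G$. Thus $\bF$ is a
$\Z_{(p)}$-linear functor from $\cR$ to filtered $F$-crystals $\cE$ satisfying
\begin{equation}\label{divisible}
\Fil^0\cE=\cE,\qquad
\nabla\Fil^i\cE\subset\Fil^{i-1}\cE\otimes\Omega^1,\qquad
\varphi(\Fil^i\cE)\subset p^i\cE .
\end{equation}

\section{Structures on the cohomology groups}\label{structures}

We treat two settings together: the \emph{torsion} setting $R=\Z/p^n$ and the
\emph{rational} setting $R=\Q_p$. Call a degree $d\ge0$ \emph{allowed} if
$R=\Q_p$ or $d\le p-2$.

\subsection{\'Etale case}

Put $H^d(V)=H^d_{\et}(X_{\bK},\F(V)\otimes R)$, and
$H^d(Z)=H^d_{\et}(Z^\circ_{\bK},R)$ for a good pair $Z$. These are
$R[\Gamma]$-modules of finite length. For $Z$ as in Property~\ref{kuga} we have
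the $\Gamma$-equivariant Leray spectral sequence
\begin{equation}\label{leray-et}
E_2^{a,b}=H^a(W_{s,b})\Longrightarrow H^{a+b}(Z).
\end{equation}
Multiplication by $N$ on $\cA^s$ acts on row $b$ by $N^b$. Lieberman's trick is
the following.

\begin{lemm}\label{lieberman}
Let $E_2^{a,b}\Rightarrow H^{a+b}$ be a first quadrant spectral sequence of
$R$-modules, with an endomorphism $\tau$ acting on $E_2^{a,b}$ by $N^b$. Let $d$
be allowed. Then $E_2^{a,b}=E_\infty^{a,b}$ for $a+b=d$, and the filtration $L$
of the abutment is given by
\[
L^aH^d=\bigoplus_{b=0}^{d-a}\ker(\tau-N^b)\qquad(0\le a\le d).
\]
\end{lemm}

\begin{proof}
The differences of $1,N,\dots,N^d$ are units in $R$. A differential entering or
leaving total degree $d$ joins two different rows of index at most $d$ and
commutes with $\tau$, so it vanishes. Since $\tau$ acts on $\gr_L^aH^d$ by
$N^{d-a}$, the Chinese remainder theorem gives the formula.
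\end{proof}

\subsection{Crystalline case}

\subsubsection{The cohomology of the crystals}

We recall the usual description of the filtration and of the divided Frobenius
maps by \v Cech--Alexander complexes. For the crystalline formalism, including
the filtered Poincar\'e lemma, see \cite[\S\S5--7]{BO78} and, with log
structures, \cite[\S\S5--6]{Kat89} and \cite[\S1]{Bei13}.

Let $Y$ be a good pair and $\cE$ a filtered $F$-crystal on $Y$ satisfying
\eqref{divisible}. Choose an affine \'etale cover $Y'\to Y$ with coordinates
adapted to the divisor. Raising them to the $p$-th power lifts Frobenius to each
$Y'_n$. Let $Y^{(a)}$ be the $(a+1)$-fold product of $Y'$ over $Y$. In the
crystalline topos of $Y_n/S_n$, the object $Y'_n$ covers the final object. Its
$(a+1)$-fold product is the log divided power envelope $D^{(a)}_n$ of $Y^{(a)}_n$
in $(Y'_n)^{a+1}$. Through the first projection, the ring of $D_n^{(a)}$ is a
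divided power polynomial algebra $\cO(Y_n^{(a)})\langle\xi\rangle$. The
cohomology of the sheaf $\Fil^i\cE$ is computed by the complex with terms
\begin{equation}\label{cech}
\Fil^i\cE(D_n^{(a)})=\bigoplus_I\xi^{[I]}\,\Fil^{i-|I|}\cE(Y_n^{(a)}).
\end{equation}
By the filtered Poincar\'e lemma it is also the hypercohomology of
$\Fil^{i-\bullet}\cE\otimes\Omega^\bullet_{Y_n}$.

The limit over $n$ is a filtered complex $C(\cE)$ of $p$-adically complete
torsion-free modules, with a Frobenius $\varphi$. As $\varphi(\xi^{[I]})$ is
divisible by $p^{\min(|I|,p-1)}$, the map $\varphi_i=p^{-i}\varphi$ is defined on
$\Fil^iC(\cE)$ for $i\le p-2$.

By a \emph{structured module} we mean a family of $\cO$-modules $\Fil^iM$
($i\ge0$), with $M=\Fil^0M$, linear maps $\Fil^{i+1}M\to\Fil^iM$ not assumed
injective, and semilinear maps $\varphi_i:\Fil^iM\to M$ for $i\le p-2$. The
groups $H^d(\Fil^iC(\cE)\otimes_{\Z_p}R)$ form a structured module, independent
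of the choices and functorial in $Y$ and $\cE$.

For $\cE=\bF(V)$ on $\bX$ we write $C(V)$ for the complex and $M^d(V)$ for this
module. Thus $M^d(V)$ is $H^d_{\cris}(\bX_n/S_n,\bF_n(V))$ in the torsion
setting. These groups are finite, so in the rational setting $M^d(V)$ is
$H^d_{\cris}(\bX/S,\bF(V))\otimes K$, the cohomology over $S$ being their limit.
For the structure sheaf of a good pair $Z$, where $\Fil^i$ is the divided power
ideal $\cJ^{[i]}$, we write $C(Z)$ and $M^d(Z)$.

\subsubsection{The Leray spectral sequence}

The next statement is the crystalline counterpart of \eqref{leray-et}. We give
the standard construction in order to keep track of the structures.

\begin{prop}\label{leray-cris}
Let $Z$ be as in Property~\ref{kuga}. There are spectral sequences
\[
E_2^{a,b}=\Fil^iM^a(W_{s,b})\Longrightarrow\Fil^iM^{a+b}(Z)\qquad(i\ge0),
\]
compatible with the maps $\Fil^{i+1}\to\Fil^i$ and $\varphi_i$. A morphism
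$Z_1\to Z_2$ extending an isogeny $u$ induces a morphism of spectral sequences,
given on $E_2$ by $u^*$.
\end{prop}

\begin{proof}
Choose covers $\bX'$ and $Z'$ as above, and let $D_n^{(a)}$ refer to $\bX'$. The
final object of the crystalline topos of $Z_n/S_n$ is covered by $Z_n'$, and also
by $A=\bar f^{-1}(\bX'_n)$. The product $A^{a+1}\times(Z'_n)^{c+1}$ is the log
divided power envelope of $(\bX^{(a)}\times_{\bX}Z^{(c)})_n$ in
$(\bX'_n)^{a+1}\times(Z'_n)^{c+1}$. It is affine, its ring is again a divided
power polynomial algebra, and the chosen Frobenius lifts act on it. The limits
over $n$ of these rings form a torsion-free filtered double complex $C^{a,c}$,
with maps $\varphi_i$ as before.

For fixed $c$, the complex $\Fil^iC^{\bullet,c}$ is a \v Cech resolution of
$\Fil^iC^c(Z)$. So the total complex, tensored with $R$, computes the structured
modules $M^d(Z)$.

For fixed $a$, the complex $\Fil^iC^{a,\bullet}/p^n$ computes the cohomology of
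$\cJ^{[i]}$ on $A^{a+1}=\bar f^{-1}(D_n^{(a)})$. This is the crystalline
cohomology of $Z\times_{\bX}\bX_n^{(a)}$ relative to $D_n^{(a)}$. Apply the
filtered Poincar\'e lemma to the log smooth lift $Z\times_{\bX}D_n^{(a)}$, which
is obtained by adjoining the divided power variables $\xi$. We get
\[
H^b(\Fil^iC^{a,\bullet}/p^n)=
\bigoplus_I\xi^{[I]}\,
H^b\bigl(Z\times_{\bX}\bX_n^{(a)},\Omega_{Z/\bX}^{\ge i-|I|}\bigr)
=\Fil^iC^a(W_{s,b})/p^n .
\]
The second equality follows from \eqref{cech} and Property~\ref{kuga}(c), which
persists modulo $p^n$ because the sheaves in it are locally free.

This identification respects the coface maps in $a$, the Frobenius and the maps
$u^*$. Indeed, its terms inject into the corresponding terms for $i=0$ over $X$.
There it is the usual description of the relative crystalline cohomology of an
abelian scheme as an exterior algebra \cite[\S2.5]{BBM82}.

The transition maps in $n$ are surjective, so
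$H^b(\Fil^iC^{a,\bullet})=\Fil^iC^a(W_{s,b})$. These modules are torsion-free.
Hence the identification also respects $\varphi_i=p^{-i}\varphi$, and it commutes
with $\otimes R$. Filtering $\Fil^iC^{\bullet,\bullet}\otimes R$ by $a$ gives the
spectral sequence. It is the one attached to the covering $A$, so it does not
depend on $Z'$ and is functorial for $\bX$-morphisms.
\end{proof}

\section{Comparison theorem}\label{comparison}

\subsection{The case of constant sheaves}

In each setting we have a full subcategory $\cM$ of structured modules and a
covariant functor $T$ from $\cM$ to $R[\Gamma]$-modules of finite length.

In the torsion setting, $\cM$ consists of the Fontaine--Laffaille modules
\cite{FL82} killed by $p^n$. This means that $M$ has finite length, the maps
$\Fil^{i+1}M\to\Fil^iM$ are injective, $\Fil^{p-1}M=0$, $\varphi_i$ restricts to
$p\varphi_{i+1}$, and the images of the $\varphi_i$ generate $M$. We let $T(M)$
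be the Pontryagin dual of
\[
V_{\cris}(M)=\Hom_{\Fil,\varphi}(M,A_{\cris}\otimes\Q_p/\Z_p).
\]

In the rational setting, $\cM$ consists of the admissible filtered
$\varphi$-modules over $K$ with $\Fil^0M=M$, and
$T(M)=\Fil^0(B_{\cris}\otimes_KM)^{\varphi=1}$. Admissibility means that the
natural map $B_{\cris}\otimes_{\Q_p}T(M)\to B_{\cris}\otimes_KM$ is an
isomorphism compatible with $\Gamma$, Frobenius and the filtrations.

In both settings $\cM$ is stable under direct sums and direct summands, and $T$
is $\Z_p$-linear. The only comparison theorem we use is the following.

\begin{theo}\label{constant}
Let $Z$ be a good pair and $d$ an allowed degree. Then $M^d(Z)$ belongs to $\cM$,
and there is a $\Gamma$-isomorphism $T(M^d(Z))\simeq H^d(Z)$, functorial in $Z$.
\end{theo}

For the torsion setting see Breuil \cite{Bre98} and Tsuji \cite{Tsu00}, who
extend \cite{FM87}. For the rational setting see Tsuji \cite{Tsu99} and Yamashita
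\cite{Yam11}; the injectivity of the maps $\Fil^{i+1}\to\Fil^i$ is then the
degeneration theorem of \cite[3.2.13]{Del71}. Both statements are also the
constant case of \cite[Theorems~4.1, 5.3 and~5.6]{Fal89}. They are the starting
point of \cite{Roz07} as well.

\subsection{The theorems}

\begin{theo}\label{torsion}
In the unitary case, let $V\in\Rep^a(G)$ and $m+t(V)\le p-2$. For every $n\ge1$,
the group $H^m_{\cris}(\bX_n/S_n,\bF_n(V))$ is a Fontaine--Laffaille module, and
there is an isomorphism of $\Gamma$-modules
\[
V_{\cris}\bigl(H^m_{\cris}(\bX_n/S_n,\bF_n(V))\bigr)\simeq
H^m_{\et}(X_{\bK},\F_n(V))^\vee .
\]
\end{theo}

\begin{theo}\label{rational}
In the unitary and Siegel cases, let $V\in\Rep^a(G)$ and $m\ge0$. There is an
isomorphism
\[
B_{\cris}\otimes_{\cO}H^m_{\cris}(\bX/S,\bF(V))\simeq
B_{\cris}\otimes_{\Z_p}H^m_{\et}(X_{\bK},\F(V)),
\]
compatible with $\Gamma$, Frobenius and the filtrations.
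\end{theo}

Fix $m$ and one of the two settings. Call $V\in\cR$ \emph{comparable} if
$M^m(V)\in\cM$ and $T(M^m(V))\simeq H^m(V)$ as $\Gamma$-modules. Each theorem
says that $V$ is comparable. Direct sums of comparable representations are
comparable.

\begin{lemm}\label{isogenies}
Suppose that $m+t$ is allowed. Let $V$ be a direct summand of $W_{s,t}$ whose
projector lies in $I_{s,t}$ or, in the rational setting, in $I_{s,t}\otimes\Q$.
Then $V$ is comparable.
\end{lemm}

\begin{proof}
Put $d=m+t$, and let $Z$ be a member of the family of Property~\ref{kuga}. A
morphism between members that extends the identity is an isomorphism on the
spectral sequences of \eqref{leray-et} and Proposition~\ref{leray-cris}, since it
is one on $E_2$. By (b), multiplication by $N$ extends to a morphism
$Z_1\to Z_2$. By (a), both $Z_1$ and $Z_2$ are linked to $Z$ by morphisms
extending the identity. This chain defines an endomorphism $\tau$ of the \'etale
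and crystalline spectral sequences of $Z$, acting on row $b$ by $N^b$. By
functoriality, $\tau$ is an endomorphism of the structured module $M^d(Z)$, and
the isomorphism $T(M^d(Z))\simeq H^d(Z)$ commutes with $\tau$.

Apply Lemma~\ref{lieberman} to all these spectral sequences. The filtration $L$
of $M^d(Z)$ is split by the eigenspaces of $\tau$. Hence
$M^m(W_{s,t})=\gr_L^mM^d(Z)$ is a direct summand of $M^d(Z)$ as a structured
module, and belongs to $\cM$. The filtration $L$ of $H^d(Z)$ has the same
description in terms of $\tau$. The comparison isomorphism therefore matches the
two filtrations, and induces on $\gr_L^m$ an isomorphism
\[
c_Z:T(M^m(W_{s,t}))\xrightarrow{\ \sim\ }H^m(W_{s,t}).
\]

Any morphism $Z_1\to Z_2$ extending an isogeny $u$ respects the filtrations $L$
and the comparison isomorphisms. Hence
\[
c_{Z_1}\circ T(u^*)=u^*\circ c_{Z_2}.
\]
Taking $u=1$ and using (a), we see that $c=c_Z$ does not depend on $Z$. Every
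$u\in GL_s(\cO_B)$ becomes an isogeny after multiplication by an integer prime to
$p$, which multiplies $u^*$ by a unit. So (b) shows that $c$ commutes with all
these $u^*$. By Lemma~\ref{span}, $c$ commutes with the projector of $V$, and
restricts to $T(M^m(V))\simeq H^m(V)$.
\end{proof}

\begin{lemm}[Cancellation]\label{cancel}
Let $V,P,P'\in\cR$ with $V\oplus P\simeq P'$; in the rational setting an
isomorphism over $\Q$ is enough. If $P$ and $P'$ are comparable, so is $V$.
\end{lemm}

\begin{proof}
The functors $M^m$ and $H^m$ are additive, and in the rational setting they
extend $\Q$-linearly to morphisms defined over $\Q$. So $M^m(V)$ is a direct
summand of $M^m(P')$, and belongs to $\cM$. Moreover
\begin{align*}
T(M^m(V))\oplus H^m(P)&\simeq T(M^m(V\oplus P))\simeq T(M^m(P'))\\
&\simeq H^m(P')\simeq H^m(V)\oplus H^m(P).
\end{align*}
These $R[\Gamma]$-modules have finite length. By the Krull--Schmidt theorem we
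may cancel $H^m(P)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{torsion} and~\ref{rational}]
By \S\ref{attainable} we may assume that $V$ is a direct summand of $W_{s,t}$,
with $m+t$ allowed. In the unitary case its projector lies in $I_{s,t}$, and
Lemma~\ref{isogenies} proves both theorems.

It remains to treat the Siegel case in the rational setting. Each
$\Lambda_\alpha$ is comparable, by \eqref{projector} and Lemma~\ref{isogenies}.
So is each $\Lambda_\alpha(-k)$, because $M^m$, $H^m$ and $T$ commute with Tate
twists. The representations $P$ and $P'$ of Lemma~\ref{difference} are therefore
comparable, and Lemma~\ref{cancel} shows that $V$ is comparable.
\end{proof}

\begin{rema}
The proof of Lemma~\ref{isogenies} shows that the structures on $M^m(V)$ are
those induced from $M^{m+t}(Z)$, which is how \cite{Roz07} defines them. In the
unitary case our isomorphism is induced by that of Theorem~\ref{constant}. In the
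Siegel case cancellation proves that an isomorphism exists, which is the
assertion of \cite{Roz07}, but does not single one out. Rationally, it can be
chosen functorially in $V$. Indeed, the argument applies equally to the
irreducible summands of the $W_{s,t}\otimes\Q$. These are absolutely irreducible,
so a choice for each isomorphism class extends to an isomorphism of functors.
\end{rema}

\subsection{Torsion in the Siegel case}

The following complement is not needed above. In \cite{Roz07} it is left aside
for lack of the compatibility of the torsion comparison with products and
duality.

\begin{prop}\label{siegel-torsion}
Theorem~\ref{torsion} also holds in the Siegel case.
\end{prop}

\begin{proof}
Let $V$ be a direct summand of $W_{s,t}$ with $m+t\le p-2$, and take $P$ and $P'$
from Lemma~\ref{difference}. Let $\Lambda_\alpha(-k)$ be one of their summands.
By \eqref{projector} and Lemma~\ref{isogenies}, $\Lambda_\alpha$ is comparable.
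The module $M^m(\Lambda_\alpha)$ is a summand of some $M^{m+|\alpha|}(Z)$, so its
filtration jumps lie in $[0,m+|\alpha|]$. Those of its twist by $-k$ thus lie in
$[0,p-2]$. In this range $T$ commutes with Tate twists (\cite[6.13]{FL82} and
d\'evissage). So $P$ and $P'$ are comparable. By Lemma~\ref{cancel}, it suffices
to show that $Q=V\oplus P$ is isomorphic to $P'$ over $\Z_{(p)}$.

We use three facts on tilting modules for $G_{\F_p}$ \cite[II.4.16, II.4.21,
II.E.6]{Jan03}. They are stable under sums, summands, duals and tensor products.
They are determined by their characters. The dimension of the invariants of a
tilting module is the coefficient of the trivial character when its character is
expanded in Weyl characters.

The minuscule representation $\cV_0/p$ and the powers of the multiplier are
tilting. Since $t<p$, both $Q$ and $P'$ are summands of sums of twisted tensor
powers of $\cV_0$. So $Q/p$ and $P'/p$ are tilting with the same character, and
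hence isomorphic. Put $U=Q^\vee\otimes P'$. The submodule $U^G$ is saturated in
$U$, and by the third fact its rank equals $\dim(U/p)^G$. The isomorphism
$Q/p\simeq P'/p$ therefore lifts to a $G$-morphism $Q\to P'$, which is an
isomorphism by Nakayama's lemma.
\end{proof}

\begin{thebibliography}{BBM82}

\bibitem[BBM82]{BBM82} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de
Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[Bei13]{Bei13} A. Beilinson, \emph{On the crystalline period map},
Camb. J. Math. \textbf{1} (2013), 1--51.

\bibitem[BO78]{BO78} P. Berthelot and A. Ogus, \emph{Notes on crystalline
cohomology}, Princeton Univ. Press, 1978.

\bibitem[Bre98]{Bre98} C. Breuil, \emph{Cohomologie \'etale de $p$-torsion et
cohomologie cristalline en r\'eduction semi-stable}, Duke Math. J. \textbf{95}
(1998), 523--620.

\bibitem[Del69]{Del69} P. Deligne, \emph{Formes modulaires et repr\'esentations
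$\ell$-adiques}, S\'eminaire Bourbaki 1968/69, exp. 355.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Fal89]{Fal89} G. Faltings, \emph{Crystalline cohomology and $p$-adic
Galois-representations}, in Algebraic analysis, geometry, and number theory,
Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem[FH91]{FH91} W. Fulton and J. Harris, \emph{Representation theory},
Grad. Texts in Math. 129, Springer, 1991.

\bibitem[FL82]{FL82} J.-M. Fontaine and G. Laffaille, \emph{Construction de
repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982),
547--608.

\bibitem[FM87]{FM87} J.-M. Fontaine and W. Messing, \emph{$p$-adic periods and
$p$-adic \'etale cohomology}, Contemp. Math. \textbf{67} (1987), 179--207.

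\bibitem[Ino25]{Ino25} K. Inoue, \emph{Log prismatic Dieudonn\'e theory and its
application to Shimura varieties}, arXiv:2503.07379.

\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kat89]{Kat89} K. Kato, \emph{Logarithmic structures of
Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns
Hopkins Univ. Press, 1989, 191--224.

\bibitem[Kot92]{Kot92} R. Kottwitz, \emph{Points on some Shimura varieties over
finite fields}, J. Amer. Math. Soc. \textbf{5} (1992), 373--444.

\bibitem[Lan12]{Lan12} K.-W. Lan, \emph{Toroidal compactifications of PEL-type
Kuga families}, Algebra Number Theory \textbf{6} (2012), 885--966.

\bibitem[Lan18]{Lan18} K.-W. Lan, \emph{Compactifications of PEL-type Shimura
varieties and Kuga families with ordinary loci}, World Scientific, 2018.

\bibitem[LS13]{LS13} K.-W. Lan and J. Suh, \emph{Vanishing theorems for torsion
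automorphic sheaves on general PEL-type Shimura varieties}, Adv. Math.
\textbf{242} (2013), 228--286.

\bibitem[MT02]{MT02} A. Mokrane and J. Tilouine, \emph{Cohomology of Siegel
varieties with $p$-adic integral coefficients and applications}, Ast\'erisque
\textbf{280} (2002), 1--95.

\bibitem[Roz07]{Roz07} S. Rozensztajn, \emph{Comparaison entre cohomologie
cristalline et cohomologie \'etale $p$-adique sur certaines vari\'et\'es de
Shimura}, arXiv:0704.1347.

\bibitem[Tsu99]{Tsu99} T. Tsuji, \emph{$p$-adic \'etale cohomology and
crystalline cohomology in the semi-stable reduction case}, Invent. Math.
\textbf{137} (1999), 233--411.

\bibitem[Tsu00]{Tsu00} T. Tsuji, \emph{On the $p$-adic nearby cycles of log
smooth families}, Bull. Soc. Math. France \textbf{128} (2000), 529--575.

\bibitem[Yam11]{Yam11} G. Yamashita, \emph{$p$-adic Hodge theory for open
varieties}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 1127--1130.

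\end{thebibliography}

\end{document}
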